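\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rdiv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Quantum integrability of algebraically commuting Killing tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize the integrable systems given by quadratic Killing tensors that
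commute as endomorphisms. It is proven that every nondegenerate system of this
kind, in any dimension and signature and whatever the Jordan type of the
tensors, locally gives rise to commuting symmetric second-order operators. For
tensors with real eigenvalues we obtain a global quantization, which extends
smoothly across the points where a two-dimensional block degenerates. We also
determine exactly when Carter's rule preserves integrability.
\end{abstract}

\section{Introduction}

The aim of this article is to carry the quantum integrability of St\"ackel
systems over to situations where no separating coordinates are available. This
happens in two ways. In indefinite signature, Killing tensors may commute as
endomorphisms without being diagonalizable. On a closed Riemannian manifold,
such as the ellipsoid, separating coordinates may exist almost everywhere and
yet break down on a singular set.

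As in \cite{DV}, quantum integrability will mean that the operators attached to
a complete set of observables in involution commute with each other. We use the
``minimal'' rule
\[
P^{ij}\xi_i\xi_j\longmapsto-\nabla_i\circ P^{ij}\circ\nabla_j ,
\]
where $\nabla$ is a symmetric connection preserving a density $\mu$. The
operator depends on $\mu$ only, and the metric volume gives the rule of Carter
\cite{Car}.

Benenti, Chanu and Rastelli \cite{BCR}, and Duval and Valent \cite{DV}, expressed
the commutators of a St\"ackel system under Carter's rule through the Ricci
tensor. These vanish when the Ricci tensor is diagonal in the separating
coordinates, but not in general. B\l aszak, Marciniak and Doma\'nski \cite{BMD}
conjectured that another quantization always removes the defect, and proved it
for monomial St\"ackel matrices. Kress and Matveev \cite{KM} settled the case of
an arbitrary St\"ackel matrix. Their theorem, which is the closest to ours, is
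set in a chart of separating coordinates. Quantum integrability is also known for
the special systems attached to geodesically equivalent metrics, globally
\cite{MT} and in any signature \cite{Mat}. On the classical side, Bolsinov,
Konyaev and Matveev \cite{BKM} have recently described all nondegenerate
integrable systems whose quadratic Killing tensors commute as endomorphisms. This
class is much larger than the St\"ackel class, since the tensors may span any
Frobenius algebra. To our knowledge it has not been quantized so far.

We prove three results about a system $H_1=g^{-1},H_2,\dots,H_n$ of this class.
\begin{enumerate}
\item
The system is always locally integrable at the quantum level
(Theorem~\ref{ThmLocal}). It suffices to take a generic common solution $W$ of
the Hamilton--Jacobi equations, and the density for which the vector fields
$H_s\,dW$ span a unit volume. Potentials may be added, as well as Killing
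vectors (Corollary~\ref{CorKilling}).
\item
When the eigenvalues are real, an algebraic formula gives one density that
works on the whole set where the system is nondegenerate. It stays smooth and
positive where blocks of dimension two degenerate (Theorem~\ref{ThmGlobal}). On
a closed Riemannian manifold with no joint eigenspace of dimension greater than
two, this yields an orthonormal basis of joint eigenfunctions, with no
hypothesis on the curvature. This appears to be new even for St\"ackel systems.
\item
The commutators produced by Carter's rule are given by an explicit formula in
the Ricci tensor (Theorem~\ref{ThmCarter}). This extends the result of
\cite{BCR,DV} to every Jordan type.
\end{enumerate}
No normal form of the Killing tensors is used. In suitable coordinates their
components are the structure constants of a commutative algebra, and the quantum
correction is a trace which turns out to be both symmetric and skew-symmetric.

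Section~\ref{SecClassical} contains the classical material: the coordinates, the
trace identity, the structure of singular points, and two examples.
Section~\ref{SecQuantum} gives the proofs of the three theorems and then returns
to the examples. The last section lists the cases which remain open.

\section{Classical Eisenhart--St\"ackel systems}\label{SecClassical}

\subsection{Commuting Killing tensors}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n$. All data are real
and smooth. We identify a quadratic observable $P=P^{ij}\xi_i\xi_j$ on $T^*M$
with the bilinear form $P(\eta,\zeta)$ and with the map $P:T^*M\to TM$ that it
defines. Repeated coordinate indices are summed, and
$\{P,Q\}=\partial_{\xi_i}P\,\partial_iQ-\partial_{\xi_i}Q\,\partial_iP$. For
covectors we write $\la\eta,\zeta\ra=g^{-1}(\eta,\zeta)$ and
$\eta^\sharp=g^{-1}\eta$.

\begin{defi}
An \emph{Eisenhart--St\"ackel system} consists of quadratic observables
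$H_1=g^{-1},H_2,\dots,H_n$ such that
\[
\{H_s,H_t\}=0\qquad\text{and}\qquad K_sK_t=K_tK_s ,
\]
where $K_s=gH_s$ is the self-adjoint endomorphism of $T^*M$ associated with
$H_s$. A covector $\alpha\in T_x^*M$ is \emph{cyclic} if
$H_1\alpha,\dots,H_n\alpha$ is a basis of $T_xM$. A point is \emph{regular} if it
carries a cyclic covector.
\end{defi}

Regular points form an open set. Regularity is the nondegeneracy condition of
\cite{BKM}; it does not require the Jordan type to be locally constant. If $g$ is
positive definite, it simply means that the $H_s$ are linearly independent at
the point.

Given functions $U_s$ on $M$, the observables $H_s+U_s$ are in involution if and
only if
\begin{equation}\label{Compatible}
H_s\,dU_t=H_t\,dU_s\qquad\text{for all }s,t.
\end{equation}
Such potentials will be called \emph{compatible}.

\begin{lem}[see \cite{BKM}]\label{LemAlgebra}
Let $\alpha\in T^*_xM$ be cyclic, and let $(\theta^s)$ be the basis dual to
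$(H_s\alpha)$. The span $\cA$ of the $K_s$ at $x$ is a commutative algebra, equal
to its own commutant. For each $\eta\in T_x^*M$ there is a unique
$L_\eta\in\cA$ with $L_\eta\alpha=\eta$. The product
$\eta\circ\zeta=L_\eta\zeta$ is commutative and associative, has unit $\alpha$,
and is given by
\begin{equation}\label{Product}
\eta\circ\zeta=\sum_s H_s(\eta,\zeta)\,\theta^s .
\end{equation}
\end{lem}

\begin{proof}
The map $K\mapsto K\alpha$ is an isomorphism from $\cA$ onto $T_x^*M$. If $T$
commutes with all the $K_s$, choose $K\in\cA$ with $K\alpha=T\alpha$. Then $T-K$
annihilates the basis $(K_s\alpha)$, so that $T=K$. Hence $\cA$ is its own
commutant, and $\circ$ is its multiplication transported to $T_x^*M$. Finally,
$(\eta\circ\zeta)(H_s\alpha)=\la L_\eta\zeta,K_s\alpha\ra
=\la\zeta,K_s\eta\ra=H_s(\eta,\zeta)$.
\end{proof}

\subsection{Adapted coordinates}\label{SecAdapted}

The structure described in this subsection is essentially the one obtained in
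\cite{BKM} by means of Nijenhuis operators and their conservation laws. We derive
directly the identities we need.

\begin{defi}
A $1$-form $\alpha$ is \emph{adapted} if it is closed, everywhere cyclic, and the
vector fields $X_s=H_s\alpha$ commute. Local coordinates $u^1,\dots,u^n$ with
$X_s=\partial/\partial u^s$ are then called \emph{adapted coordinates}, and we
put
\begin{equation}\label{MuAlpha}
\mu_\alpha=|\theta^1\wedge\dots\wedge\theta^n|=|du^1\wedge\dots\wedge du^n|.
\end{equation}
\end{defi}

\begin{pro}\label{ProAdapted}
Adapted forms exist near every regular point. In adapted coordinates,
\begin{equation}\label{Potential}
\partial_sH_t^{ij}=\partial_tH_s^{ij}.
\end{equation}
\end{pro}

\begin{proof}
If $\alpha$ is closed, the translation $\xi\mapsto\xi+\alpha$ is symplectic. The
functions
\[
H_s(\xi+\alpha,\xi+\alpha)=H_s(\xi,\xi)+2\xi(X_s)+H_s(\alpha,\alpha)
\]
are therefore in involution. The terms of degree two in their brackets give
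$\cL_{X_s}H_t=\cL_{X_t}H_s$, which is (\ref{Potential}) when $\alpha$ is adapted.
If the $H_s(\alpha,\alpha)$ are constant, the terms of degree one give
$[X_s,X_t]=0$.

Now the common level set of the $H_s$ through a cyclic covector is locally the
graph of a $1$-form $\alpha$, by the implicit function theorem. The level set is
Lagrangian, so $\alpha$ is closed, and hence adapted.
\end{proof}

Fix an adapted form $\alpha$ and adapted coordinates. By (\ref{Product}),
$(\eta\circ\zeta)_s=H_s^{ij}\eta_i\zeta_j$. For a covector $v$, let $\partial_v$
denote the differentiation of components, in these coordinates, along
$v^\sharp$.

\begin{pro}\label{ProLeibniz}
In adapted coordinates one has
\begin{equation}\label{Strong}
H_s^{jl}\,\partial_lH_t^{km}=H_t^{jl}\,\partial_lH_s^{km}.
\end{equation}
Moreover, there is a field of symmetric bilinear maps
$\beta:T^*M\times T^*M\to T^*M$ such that, for all $1$-forms $f,h$,
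\begin{equation}\label{Leibniz}
\partial_v(f\circ h)=(\partial_vf)\circ h+f\circ(\partial_vh)+v\circ\beta(f,h).
\end{equation}
\end{pro}

\begin{proof}
Let $\eta,\zeta,\xi$ have constant components, and put
\[
\Theta(v,w;\eta,\zeta)=\la\partial_v(\eta\circ\zeta),w\ra
=(v^\sharp)^s(w^\sharp)^t\,\partial_sH_t^{ij}\,\eta_i\zeta_j .
\]
The last expression defines a multilinear form at each point. It is symmetric in
$\eta,\zeta$, and also in $v,w$ by (\ref{Potential}). Consider
\[
T(v,w;\eta,\zeta,\xi)=\Theta(v,\xi\circ w;\eta,\zeta)
-\Theta(\xi\circ v,w;\eta,\zeta).
\]
Since the product is commutative and associative,
\[
\la\partial_v\big((\eta\circ\zeta)\circ\xi\big),w\ra
=\Theta(v,\xi\circ w;\eta,\zeta)+\Theta(v,w;\eta\circ\zeta,\xi)
\]
is totally symmetric in $\eta,\zeta,\xi$. Subtracting the same expression with
$v$ and $w$ exchanged, we see that $T$ is totally symmetric in $\eta,\zeta,\xi$.

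Take $v=K_s\alpha$ and $w=K_t\alpha$. Then $v^\sharp=\partial_s$ and
$(\xi\circ v)^\sharp=H_s\xi$, and likewise for $w$. It follows that
\[
T(v,w;\eta,\zeta,\xi)=\big(H_t^{jl}\partial_lH_s^{km}
-H_s^{jl}\partial_lH_t^{km}\big)\,\xi_j\eta_k\zeta_m .
\]
For $\eta=\zeta=\xi$ this equals $\frac12\{H_t,H_s\}=0$. By total symmetry $T$
vanishes identically, which proves (\ref{Strong}).

Define $\beta$ by $\la\beta(\eta,\zeta),w\ra=\Theta(\alpha,w;\eta,\zeta)$. The
relation $T(\alpha,w;\eta,\zeta,v)=0$ reads
$\partial_v(\eta\circ\zeta)=v\circ\beta(\eta,\zeta)$, and (\ref{Leibniz})
follows.
\end{proof}

Let $\cO$ be the real vector space of the $1$-forms $f$ for which there is a
$1$-form $f'$ with $\partial_vf=v\circ f'$ for all $v$.

\begin{lem}\label{LemO}
The space $\cO$ consists of closed forms, contains the $du^s$, and is stable
under $\circ$. A $1$-form $f$ belongs to $\cO$ in each of the following cases:
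\begin{enumerate}
\item[(a)] $f$ is invertible for $\circ$, and its fourth power $f^4$ lies in $\cO$;
\item[(b)] $h\circ f\in\cO$ for some invertible $h\in\cO$;
\item[(c)] $f\circ f=f$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in\cO$, the expression $\la\partial_vf,w\ra=\la f',v\circ w\ra$ is
symmetric in $v,w$, so $df=0$. Clearly $du^s\in\cO$.

Write $\equiv$ for equality up to a term $v\circ\gamma$ with $\gamma$ independent
of $v$. This relation is preserved by multiplication, and $f\in\cO$ means
$\partial_vf\equiv0$. By (\ref{Leibniz}), $\partial_v$ obeys the Leibniz rule
modulo $\equiv$. Hence $\cO$ is stable under products, and in the three cases we
get respectively
\[
4f^3\circ\partial_vf\equiv0,\qquad h\circ\partial_vf\equiv0,\qquad
(2f-\alpha)\circ\partial_vf\equiv0 .
\]
The first factor is invertible each time; in case (c) its square is $\alpha$.
\end{proof}

\subsection{A trace identity}

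The absence of quantum corrections will come from the following fact.

\begin{pro}\label{ProTrace}
In adapted coordinates, the quantity
$\tau_{st}^{jk}=\partial_mH_s^{jl}\,\partial_lH_t^{km}$ is symmetric in $j$ and
$k$.
\end{pro}

\begin{proof}
Let $\eta,\zeta$ have constant components, and put $v=K_s\alpha$, $w=K_t\alpha$
and $\beta_\eta=\beta(\eta,\cdot)$. We have
$(L_\eta\zeta)_m=H_m^{jl}\eta_j\zeta_l$, and $\partial_vL_\eta=L_v\beta_\eta$ by
(\ref{Leibniz}). Using (\ref{Potential}) we find
\[
\tau_{st}^{jk}\eta_j\zeta_k
=\partial_sH_m^{jl}\,\partial_tH_l^{km}\,\eta_j\zeta_k
=\tr(\partial_sL_\eta\,\partial_tL_\zeta)
=\tr(L_v\beta_\eta L_w\beta_\zeta).
\]
By cyclicity of the trace, the skew-symmetric form
$\delta(\eta,\zeta)=(\tau_{st}^{jk}-\tau_{st}^{kj})\eta_j\zeta_k$ is
\[
\delta(\eta,\zeta)
=\tr\big((L_v\beta_\eta L_w-L_w\beta_\eta L_v)\beta_\zeta\big).
\]
Applying $\partial_\alpha$ to $[L_\eta,L_\zeta]=0$ gives
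\begin{equation}\label{Cocycle}
[\beta_\eta,L_\zeta]=[\beta_\zeta,L_\eta],
\end{equation}
a pointwise identity valid for any two covectors. With
$S=L_v\beta_w-L_w\beta_v$, it yields
\begin{align*}
L_v\beta_\eta L_w-L_w\beta_\eta L_v
&=L_v[\beta_\eta,L_w]-L_w[\beta_\eta,L_v]\\
&=L_v[\beta_w,L_\eta]-L_w[\beta_v,L_\eta]=[S,L_\eta].
\end{align*}
Thus $\delta(\eta,\zeta)=\tr\big(S\,[L_\eta,\beta_\zeta]\big)$, which is
symmetric in $\eta,\zeta$ by (\ref{Cocycle}). Therefore $\delta=0$.
\end{proof}

\subsection{Singular points}

We now show that, near a point which need not be regular, the system splits into
blocks coupled by a smooth invertible matrix. Relations of the form
(\ref{Block}) below are those of Painlev\'e metrics \cite{DKN}. For a study of
the singular set in the Riemannian case, under a properness assumption, see
Kiyohara \cite{Kiy}. We use the standard fact that a quadratic Killing tensor on
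a connected pseudo-Riemannian manifold vanishes as soon as its $2$-jet vanishes at
one point (see, e.g., \cite{Wol}).

\begin{pro}\label{ProSplit}
Assume that regular points are dense, and that the $K_s$ have real eigenvalues
at $o\in M$. Let $T_o^*M=\bigoplus_aF_a$ be the decomposition into joint
generalized eigenspaces, and $n_a=\dim F_a$. There are coordinates $y=(y_a)$
centred at $o$, with $y_a\in\bR^{n_a}$ and $F_a$ spanned by the $dy_a$, in which
\begin{equation}\label{Block}
\sum_s\Phi_{a,k}^s(y_a)\,H_s(y,\xi)=Q_{a,k}(y_a,\xi_a),\qquad k=1,\dots,n_a .
\end{equation}
Here $\Phi$ is a smooth invertible $n\times n$ matrix, the $Q_{a,k}$ are smooth
quadratic forms in the momenta $\xi_a$ conjugate to $y_a$, and $Q_{a,1}$ coincides
at $o$ with the restriction of $g^{-1}$ to $F_a$.
\end{pro}

\begin{proof}
Identify $\lambda\in E=\bR^n$ with $H=\sum_s\lambda^sH_s$, and write $K=gH$.

\emph{Step 1: coordinates.} Choose an element of $E$ whose eigenvalues on the
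different $F_a$ are distinct. Near $o$, its spectral projectors $\Pi_a$ onto the
corresponding groups of eigenvalues are smooth and self-adjoint, and they commute
with all the $K_s$. Near a regular point, choose an adapted form $\alpha$. Then
$\Pi_a\in\cA$ and $\Pi_a\alpha$ is idempotent. By Lemma~\ref{LemO} the forms
$\Pi_adu^s$, which span $\im\Pi_a$, are closed. By density, $\im\Pi_a$ satisfies
the Frobenius condition everywhere near $o$. We thus obtain coordinates $(y_a)$
on a product of balls such that the $dy_a$ span $\im\Pi_a$. Call \emph{$a$-leaf}
a submanifold on which only $y_a$ varies.

Every $H\in E$ decomposes as $\sum_aH^a$, with $H^a$ quadratic in $\xi_a$ alone.
For $G=H_1$, each $G^a$ is nondegenerate. Let us sort the terms of $\{G,H\}=0$ by
their degrees in the $\xi_a$. Those which are cubic in $\xi_a$ say that $H^a$ is
a Killing tensor of $G^a$ on each $a$-leaf. The others give
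\begin{equation}\label{Mixed}
(G^b)^{ij}\,\frac{\partial H^a}{\partial y_b^j}
=(H^b)^{ij}\,\frac{\partial G^a}{\partial y_b^j},\qquad a\ne b .
\end{equation}

\emph{Step 2: restriction to the leaves.} Let $Z_a(y)$ be the space of those
$H\in E$ for which $H^a$ vanishes on the $a$-leaf through $y$. It is the kernel
of a linear map depending smoothly on $y$, namely the $2$-jet of $H^a$ at $y$
along the leaf. We claim that
\begin{equation}\label{Cap}
\textstyle\bigcap_aZ_a(y)=0\qquad\text{for every }y.
\end{equation}
Indeed, let $H$ lie in the intersection. At $y$, each $H^a$ vanishes together
with its derivatives in $y_a$ alone. By (\ref{Mixed}), a derivative of $H^a$ that
involves some $y_b$, $b\neq a$, is a linear combination of derivatives of $H^b$
of lower order. By induction on the order, all derivatives of $H$ vanish at $y$.
So $H$ vanishes on the chart, which contains regular points, and $\lambda=0$.

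\emph{Step 3: a decomposition of $E$.} Near a regular point, the closed form
$\Pi_adu^s$ is the differential of a function $u_a^s(y_a)$. Let $E_a\subset E$ be
the image of the differential of the map $u_a=(u_a^1,\dots,u_a^n)$. It depends on
$y_a$ only, and $E=\bigoplus_aE_a$. At any point of this neighbourhood, $H^a=0$ is
equivalent to $\Pi_aK\alpha=0$, that is, to the vanishing of the
$y_a$-components of $H\alpha=\lambda^s\partial/\partial u^s$. This in turn means
$\lambda\in\bigoplus_{b\ne a}E_b$, a condition independent of $y_a$. Hence
$Z_a=\bigoplus_{b\ne a}E_b$ at regular points.

By semicontinuity, $Z_a(y)$ has codimension at most $n_a$ for all $y$, and
(\ref{Cap}) forces equality. So the $Z_a$ are smooth subbundles and
$E\to\bigoplus_aE/Z_a(y)$ is an isomorphism. The spaces
$E_a(y)=\bigcap_{b\ne a}Z_b(y)$ therefore extend the decomposition
$E=\bigoplus_aE_a$ smoothly to the whole chart. By density, $E_a$ depends on
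$y_a$ only.

\emph{Step 4: conclusion.} Let $\rho_a(H)$ be the restriction of $H^a$ to the
$a$-leaf through $o$. Choose a basis $(Q_{a,k})$ of $\rho_a(E)$ with
$Q_{a,1}=\rho_a(G)$. By Step~3, applied at the points of this leaf, $\rho_a$ maps
each $E_a(y_a)$ isomorphically onto $\rho_a(E)$. Let $\Phi_{a,k}(y_a)\in E_a(y_a)$
be the preimage of $Q_{a,k}$. These vectors are smooth and form a basis of $E$.

Fix $y_a$ and put $H=\Phi_{a,k}(y_a)$. On the slice where $y_a$ has this value,
$H^b=0$ for $b\ne a$. By (\ref{Mixed}), $H^a$ is constant on the slice, hence
equal to $Q_{a,k}(y_a,\cdot)$. This is (\ref{Block}).
\end{proof}

\subsection{The St\"ackel systems}\label{SecStaeckel}

A St\"ackel system is defined by relations $\xi_k^2=\sum_sB_k^s(x^k)H_s$, with
$B$ invertible. The form $\alpha=dx^1+\dots+dx^n$ is adapted, because the forms
$\theta^s=\sum_kB_k^s(x^k)\,dx^k$ are closed. The $dx^k$ are orthogonal
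idempotents for $\circ$, and
\begin{equation}\label{MuStaeckel}
\mu_\alpha=|\det B|\,|dx^1\wedge\dots\wedge dx^n| .
\end{equation}

\subsection{A Lorentzian system}\label{SecLorentz}

Let $n\ge3$. Take coordinates $x>0,z,y_3,\dots,y_n$, with momenta
$p,r,q_3,\dots,q_n$, and the metric $g=x\,(2\,dx\,dz+\sum_ady_a^2)$. A short
computation shows that
\begin{equation}\label{Lorentz}
H_1=\frac1x\Big(2pr+\sum_aq_a^2\Big),\qquad H_2=p^2-zH_1,\qquad
H_a=2pq_a-y_aH_1
\end{equation}
are in involution. The endomorphisms
\[
K_2+z:\ \xi\mapsto xp\,dz,\qquad K_a+y_a:\ \xi\mapsto x\,(p\,dy_a+q_a\,dz)
\]
commute and are nilpotent, so that (\ref{Lorentz}) is an Eisenhart--St\"ackel
system which is nowhere diagonalizable. The form $\alpha=dx$ is adapted, with
\[
u^1=xz+\tfrac12\sum_ay_a^2,\qquad u^2=x,\qquad u^a=y_a,\qquad
\mu_\alpha=x\,|dx\,dz\,dy_3\cdots dy_n| .
\]

\section{Quantization of Eisenhart--St\"ackel systems}\label{SecQuantum}

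\subsection{Quantizing with respect to a density}

Operators act on half-densities. Given a smooth positive density $\mu$ and a
quadratic observable $P$, we put
\begin{equation}\label{Rule}
\widehat P^\mu\big(f\mu^{1/2}\big)=-(D_P^\mu f)\,\mu^{1/2},\qquad
D_P^\mu f=\rdiv_\mu(P\,df).
\end{equation}
This operator is formally self-adjoint. Every formally self-adjoint second-order
operator with real coefficients and the same principal symbol differs from it by
a function.

The Lie derivative of half-densities along a vector field $Y$ is
$\cL_Y=Y+\frac12\rdiv_\mu Y$, and it vanishes only if $Y=0$. Since
$[D_P^\mu,V]=2\cL_{P\,dV}$ for any function $V$, we have
\begin{equation}\label{AddPotential}
[\widehat P^\mu+U,\widehat Q^\mu+V]
=[\widehat P^\mu,\widehat Q^\mu]-2\cL_{P\,dV-Q\,dU}.
\end{equation}
A change of density amounts to a scalar correction. Indeed, for a positive
function $w$, the identity $w^2d(f/w)=w\,df-f\,dw$ gives
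\begin{equation}\label{ChangeDensity}
\widehat P^{w^2\mu}=\widehat P^\mu+w^{-1}(D_P^\mu w).
\end{equation}

\subsection{Quantum integrability near regular points}

\begin{thm}\label{ThmLocal}
Every Eisenhart--St\"ackel system is integrable at the quantum level near each of
its regular points. More precisely, let $\alpha$ be an adapted form and
$\mu=\mu_\alpha$. Then
\[
[\widehat H_s^\mu+U_s,\widehat H_t^\mu+U_t]=0\qquad\text{for all }s,t
\]
if and only if the potentials $U_s$ are compatible. In particular the
$\widehat H_s^\mu$ commute.
\end{thm}

\begin{proof}
By (\ref{AddPotential}) it suffices to treat the case $U_s=0$. In adapted
coordinates, $D_s=D^\mu_{H_s}$ is given by
$D_sf=\partial_j(H_s^{jl}\partial_lf)$.

The commutator $[D_s,D_t]$ has order at most two, because $\{H_s,H_t\}=0$. It is
real and formally skew-adjoint, so its second-order part vanishes too. As it
annihilates the constants, it is a vector field $Y$, with components
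\[
Y^k=[D_s,D_t]\,u^k
=\partial_j\big(H_s^{jl}\,\partial_l\partial_mH_t^{km}
-H_t^{jl}\,\partial_l\partial_mH_s^{km}\big).
\]
Apply $\partial_m$ to (\ref{Strong}) and sum over $m$. This shows that the
expression in parentheses equals
\[
\partial_mH_t^{jl}\,\partial_lH_s^{km}-\partial_mH_s^{jl}\,\partial_lH_t^{km}
=\tau_{st}^{kj}-\tau_{st}^{jk},
\]
which is zero by Proposition~\ref{ProTrace}.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item
The theorem describes, locally, all the commuting families of real symmetric
second-order operators with principal symbols $H_s$. They correspond to the
classical compatible potentials.
\item
Let $W(x,c)$ be a complete solution of $H_s(dW,dW)=c_s$, and $\alpha=dW$. Then
$u^s=2\,\partial W/\partial c_s$ are adapted coordinates, so $\mu_\alpha$ is, up
to a constant, the Van Vleck density \cite{VV}. Since the $X_s$ are
divergence-free, the WKB states $e^{ikW}\mu_\alpha^{1/2}$ are exact joint
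eigenfunctions of the $\widehat H_s^{\mu_\alpha}$, with eigenvalues $k^2c_s$.
\item
Not every Eisenhart--St\"ackel system is a limit of diagonal ones. Any Frobenius
algebra can occur as $\cA$, and in dimension $14$ there are already Frobenius
algebras which are not limits of semisimple algebras (see \cite{CJN}).
\end{enumerate}
\end{rmk}

In the presence of Killing vectors, the tensors need to commute only
transversally to the orbits.

\begin{cor}\label{CorKilling}
On a manifold of dimension $n+r$, let the quadratic observables
$H_1=g^{-1},\dots,H_n$ and the vector fields $Z_1,\dots,Z_r$ be in involution.
Assume that the $Z_a$ span a nondegenerate subbundle of rank $r$, and that the
$K_s$ preserve its annihilator $F\subset T^*M$ and commute on $F$. If
$K_1\alpha,\dots,K_n\alpha$ span $F_o$ for some $\alpha\in F_o$, then near $o$
there is a density $\mu$ for which all the $\widehat H_s^\mu$ and $\cL_{Z_a}$
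commute.
\end{cor}

\begin{proof}
Choose coordinates $(x^i,z^a)$ with $Z_a=\partial/\partial z^a$, and momenta
$(\xi_i,e_a)$. The orthogonal complement of $F$ is preserved by the $K_s$ and is
spanned by forms $dz^a+A^a$, with $A^a=A_i^a(x)\,dx^i$. Hence
\[
H_s=\bar H_s^{ij}(x)\,\pi_i\pi_j+U_s^{ab}(x)\,e_ae_b,\qquad
\pi_i=\xi_i-e_aA_i^a .
\]
Expand $\{H_s,H_t\}=0$ in the variables $\pi,e$. The terms free of $e$ show that
$(\bar H_s)$ is an Eisenhart--St\"ackel system in the variables $x$; it is
regular at $o$. The terms quadratic in $e$ show that the potentials $U_s^{ab}$
are compatible, for each $a,b$. The linear terms give
$dA^a(\bar H_s\pi,\bar H_t\pi)=0$, and taking $\pi$ cyclic we get $dA^a=0$.

We may therefore change the $z^a$ so that $A^a=0$. Let $\bar\mu$ be a density
given by Theorem~\ref{ThmLocal} for $(\bar H_s)$, and $\mu=\bar\mu\,|dz|$. Then
$D^\mu_{H_s}=D^{\bar\mu}_{\bar H_s}+U_s^{ab}\,\partial_{z^a}\partial_{z^b}$, with
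coefficients independent of $z$. These operators commute by
(\ref{AddPotential}).
\end{proof}

\subsection{Global quantum integrability}

The density $\mu_\alpha$ depends on a local choice, which we now remove. In this
subsection the $K_s$ are assumed to have real eigenvalues at every point.

Let $\alpha$ be any cyclic covector at a regular point, and put
$N=\sum_s\theta^s\circ\theta^s$. The algebra $\cA$ can be put in triangular form
over $\bR$. The eigenvalues of $L_N$ are thus of the form
$\sum_s\chi(\theta^s)^2$, where $\chi$ is a real linear form with
$\chi(\alpha)=1$. They are positive, and we can define
\begin{equation}\label{MuStar}
\mu_*=(\det L_N)^{-1/4}\,|\theta^1\wedge\dots\wedge\theta^n| .
\end{equation}

\begin{pro}\label{ProMuStar}
The density $\mu_*$ does not depend on $\alpha$. Near each regular point it
coincides with $\mu_{\alpha'}$ for some adapted form $\alpha'$.
\end{pro}

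\begin{proof}
Any other cyclic covector is $\alpha'=A\alpha$, with $A\in\cA$ invertible. Its
dual basis is $\theta'^s=A^{-1}\theta^s$, and the element of $\cA$ sending
$\alpha'$ to $\theta'^s$ is $A^{-2}L_{\theta^s}$. So $L_N$ is replaced by
$A^{-4}L_N$, and (\ref{MuStar}) is unchanged.

Now let $\alpha$ be adapted, so that $\theta^s=du^s$ and $N\in\cO$. Take for $A$
the principal fourth root of $L_N$, which is a smooth section of $\cA$. Then
$\alpha'=A\alpha$ satisfies $\alpha'^4=N$ and $\alpha'\circ\theta'^s=du^s$. By
Lemma~\ref{LemO}\,(a) and (b), the forms $\alpha'$ and $\theta'^s$ are closed.
Hence $\alpha'$ is adapted, and $\mu_{\alpha'}=(\det A)^{-1}\mu_\alpha=\mu_*$.
\end{proof}

Call a joint generalized eigenspace $F\subset T_x^*M$ of the $K_s$ \emph{cyclic}
if it is spanned by $K_1\alpha,\dots,K_n\alpha$ for some $\alpha\in F$. At a
regular point they are all cyclic.

\begin{thm}\label{ThmGlobal}
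Consider an Eisenhart--St\"ackel system with real eigenvalues whose regular
points are dense in $M$. Assume that, at every point, each joint generalized
eigenspace is cyclic or of dimension two. Then $\mu_*$ extends to a smooth
positive density on $M$. For all compatible potentials $U_s$, the operators
$\widehat H_s^{\mu_*}+U_s$ commute on the whole of $M$.
\end{thm}

\begin{proof}
The operators commute on the regular set, by Proposition~\ref{ProMuStar} and
Theorem~\ref{ThmLocal}. By density, it is enough to show that $\mu_*$ has a
smooth positive extension near any point $o$.

Apply Proposition~\ref{ProSplit} at $o$. A covector $\alpha=\sum_a\alpha_a$ is
cyclic exactly when, for each $a$, the $n_a$ vectors $Q_{a,k}\alpha_a$ are
independent. In this case, let $(\vartheta^{a,k})$ be the dual basis of the span
of the $dy_a$. From (\ref{Block}) and (\ref{Product}) we obtain
\[
\theta^s=\sum_{a,k}\Phi_{a,k}^s\,\vartheta^{a,k},\qquad
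\eta\circ\zeta=\sum_{a,k}Q_{a,k}(\eta_a,\zeta_a)\,\vartheta^{a,k}.
\]
Different blocks thus have zero product, and $N=\sum_aN_a$ with
\[
N_a=\sum_{k,l}\Gamma^a_{kl}\;\vartheta^{a,k}\circ\vartheta^{a,l},\qquad
\Gamma^a_{kl}=\sum_s\Phi_{a,k}^s\Phi_{a,l}^s .
\]
The matrices $\Gamma^a$ are smooth and positive definite near $o$. At regular
points,
\[
\mu_*=|\det\Phi|\prod_a\mu_a,\qquad
\mu_a=(\det L_{N_a})^{-1/4}\,
|\vartheta^{a,1}\wedge\dots\wedge\vartheta^{a,n_a}|,
\]
where $\det L_{N_a}$ is computed on the block $a$. The $\alpha_a$ may be chosen
independently, so we can examine each $\mu_a$ separately.

Suppose first that $F_a$ is cyclic. Take $\alpha_a$ with constant components,
generating $F_a$ at $o$. The $\vartheta^{a,k}$, the product on the block, and
$N_a$ are then smooth in a full neighbourhood of $o$. Lemma~\ref{LemAlgebra} is a
statement of linear algebra, and it applies to the forms $Q_{a,k}$ on $F_a$.
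Hence the eigenvalues of $L_{N_a}$ at $o$ are of the form
$\sum_{k,l}\Gamma^a_{kl}\,\chi(\vartheta^{a,k})\chi(\vartheta^{a,l})$, with $\chi$
real and nonzero. They are positive, so $\mu_a$ is smooth and positive near $o$.

Suppose next that $n_a=2$, and drop the index $a$. Put $J=Q_1^{-1}Q_2$ and
$\bar J=\tr J-J$, so that $J\bar J=\det J$. Let $\nu$ be the volume density of
the two-dimensional metric $Q_1^{-1}$. These objects are smooth near $o$.

At a regular point, Lemma~\ref{LemAlgebra} for the pair $Q_1,Q_2$ shows that the
multiplication operators of the block are spanned by $1$ and $J$. Let $m$ be the
multiplication by $\vartheta^2$. Evaluating on $Q_1\alpha$ and $Q_2\alpha$, one
checks that $\vartheta^1=-\bar J\vartheta^2$. Since $\vartheta^2=m\alpha$, it
follows that
\[
L_N=m^2\big(\Gamma_{11}\bar J^2-2\Gamma_{12}\bar J+\Gamma_{22}\big),\qquad
\vartheta^1\wedge\vartheta^2=(\det m)\,J\alpha\wedge\alpha .
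\]
The bases $(\vartheta^1,\vartheta^2)$ and $(\alpha,J\alpha)$ are dual with respect
to $Q_1$, so $|\vartheta^1\wedge\vartheta^2|\,|\alpha\wedge J\alpha|=\nu^2$.
Therefore $|\vartheta^1\wedge\vartheta^2|=|\det m|^{1/2}\,\nu$. The factor
$\det m$ cancels from $\mu_a$, and we are left with
\[
\mu_a=\det\big(\Gamma_{11}\bar J^2-2\Gamma_{12}\bar J+\Gamma_{22}\big)^{-1/4}\,\nu .
\]
This determinant is smooth near $o$. It is positive at $o$, because $\Gamma$ is
positive definite and $\bar J$ has real eigenvalues there.
\end{proof}

\begin{cor}\label{CorClosed}
Consider an Eisenhart--St\"ackel system on a closed Riemannian manifold. Assume
that the $H_s$ are linearly independent on a dense set, and that no joint
eigenspace of the $K_s$ has dimension greater than two. For all compatible
potentials, the operators $\widehat H_s^{\mu_*}+U_s$ are essentially self-adjoint
and have a common orthonormal basis of smooth eigenfunctions.
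\end{cor}

\begin{proof}
Theorem~\ref{ThmGlobal} applies. The first operator is elliptic and symmetric, so
its eigenspaces are finite-dimensional, consist of smooth half-densities, and
span a dense subspace of $L^2$. The other operators restrict to commuting
symmetric endomorphisms of each eigenspace. Finally, a symmetric operator with an
orthonormal basis of eigenvectors is essentially self-adjoint.
\end{proof}

\begin{rmk}
The first assumption follows from Liouville integrability. Indeed, by \cite{AM},
$n$ functionally independent and simultaneously diagonalizable quadratic
integrals in involution form a St\"ackel system near almost every point.
\end{rmk}

\subsection{The quantum corrections of Carter's rule}

Write $\widehat H_s$ for the operator (\ref{Rule}) with $\mu=|\vol_g|$. Let
$\nabla$ be the Levi-Civita connection and $R$ the Ricci tensor, and define the
$1$-forms
\[
(C_s)_k=\nabla_j\big(R^j{}_l\,(H_s)^l{}_k-H_s^{jl}R_{lk}\big).
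\]
Carter's formula \cite{Car} (see also \cite[Section 3.1]{DV}), which holds for any
quadratic Killing tensor, states that
\begin{equation}\label{Carter}
[\widehat H_s,\widehat H_1]=\tfrac23\,\cL_{C_s^\sharp}.
\end{equation}
Theorem~\ref{ThmLocal} allows us to deduce all the other commutators from it.

\begin{thm}\label{ThmCarter}
For an Eisenhart--St\"ackel system whose regular points are dense,
\begin{equation}\label{CarterAll}
[\widehat H_s,\widehat H_t]=\tfrac23\,\cL_{H_tC_s-H_sC_t}.
\end{equation}
Consequently, Carter's rule gives commuting operators if and only if $C_s=0$ for
all $s$. This is the case when the Ricci endomorphism commutes with the $K_s$, and
in particular when $g$ is Einstein.
\end{thm}

\begin{proof}
By continuity we may work near a regular point. Write $|\vol_g|=w^2\mu_\alpha$,
with $\alpha$ adapted. By (\ref{ChangeDensity}),
$\widehat H_s=\widehat H_s^{\mu_\alpha}+V_s$ for some functions $V_s$.
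Theorem~\ref{ThmLocal} and (\ref{AddPotential}) give
\begin{equation}\label{CarterV}
[\widehat H_s,\widehat H_t]=2\cL_{H_tdV_s-H_sdV_t}.
\end{equation}
Comparing the case $t=1$ with (\ref{Carter}), we get $dV_s=K_s\,dV_1+\frac13C_s$.
Insert this into (\ref{CarterV}). The terms in $dV_1$ cancel because
$H_tK_s=H_sK_t$, and (\ref{CarterAll}) follows. The condition $C_s=0$ is thus
sufficient, and it is necessary by (\ref{Carter}).
\end{proof}

\begin{rmk}
For a St\"ackel system, the Ricci endomorphism commutes with the $K_s$ exactly
when the Robertson conditions $R_{ij}=0$, $i\neq j$, hold. The criterion of
\cite{DV} is phrased in these terms. Only a divergence enters the commutators,
however, and the exact condition $C_s=0$ is the pre-Robertson condition of
\cite{BCR}.
\end{rmk}

\subsection{The quantum St\"ackel systems}

With the density (\ref{MuStaeckel}), Theorem~\ref{ThmLocal} gives back the
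commutativity proved in \cite{KM}. The global density reads
\begin{equation}\label{MuStarStaeckel}
\mu_*=|\det B|\,\prod_k\Big(\sum_s(B_k^s)^2\Big)^{-1/4}\,
|dx^1\wedge\dots\wedge dx^n| .
\end{equation}

Consider, for instance, the quadratic integrals of the geodesic flow of an
ellipsoid with distinct squared semi-axes $a_0<\dots<a_n$. One of them has
eigenvalues $\sum_{j\ne k}x^j$, where the ellipsoidal coordinates satisfy
$a_{k-1}\le x^k\le a_k$ (see \cite{DV}). The joint eigenspaces therefore have
dimension at most two. They do not change if the role of $g^{-1}$ is given to
another positive definite linear combination of the integrals.
Corollary~\ref{CorClosed} thus applies to all the metrics on $S^n$ obtained in
this way.

\subsection{The quantum Lorentzian system}

For the system (\ref{Lorentz}) and $\alpha=dx$, the commuting operators of
Theorem~\ref{ThmLocal} are
\[
D_1=\frac1x\Big(2\partial_x\partial_z+\sum_a\partial_{y_a}^2\Big),\qquad
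D_2=\partial_x^2-zD_1,\qquad D_a=2\partial_x\partial_{y_a}-y_aD_1 .
\]
Here $|\vol_g|=w^2\mu_\alpha$ with $w=x^{(n-2)/4}$, so that $V_1=0$ and
$V_2=(n-2)(n-6)/(16x^2)$. By (\ref{CarterV}), Carter's rule leads to
\[
[\widehat H_2,\widehat H_1]=-\frac{(n-2)(n-6)}{4x^4}\,\partial_z .
\]
It therefore fails for this system whenever $n\neq6$.

\section{Discussion and outlook}

Near regular points, Theorem~\ref{ThmLocal} settles the quantization problem for
the whole class described in \cite{BKM}. Our global result is less complete. For
spherical coordinates in $\bR^3$, formula (\ref{MuStarStaeckel}) gives
\[
\mu_*=(1+r^{-4})^{-1/4}(1+\sin^{-4}\theta)^{-1/4}\,|dr\,d\theta\,d\varphi| .
\]
Its ratio to the Euclidean volume is unbounded near the origin, where the joint
eigenspace has dimension three. So the hypothesis on eigenspaces in
Theorem~\ref{ThmGlobal} cannot be dropped for this particular density, although
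the Euclidean volume itself works in this example. We have not proved that a
suitable smooth density always exists in the presence of such points. The global
problem for complex eigenvalues, where $L_N$ may fail to be invertible, is also
left open.

Finally, our method needs a cyclic covector and an associative product
(\ref{Product}). Apart from Corollary~\ref{CorKilling}, it does not reach systems
without regular points, nor Killing tensors that do not commute as endomorphisms.
We do not know whether every complete family of quadratic Killing tensors in
involution can be quantized locally.

\end{document}
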